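\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\gD}{\mathfrak D}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Electron-Hole Gas in Unrestricted Hartree-Fock Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hartree-Fock minimizers of the neutral electron-hole gas with Coulomb interaction, in two and three dimensions, without assuming translation invariance. For equal masses they are homogeneous and unique up to gauge and spin rotations, at every density and every temperature. At zero temperature they are the exciton condensates of Keldysh, Kopaev, Comte and Nozi\`eres, and the crossover from low to high density is real analytic. The condensate remains the exact minimizer for nearby mass ratios and for bilayers with a small layer distance. For particles with spin, it ceases to be a minimizer at a finite critical mass ratio.
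\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

In the effective mass approximation, the electrons and holes of a semiconductor are described by the Hamiltonian
\begin{equation}\label{Ham}
\mathbb H=\sum_{j=e,h}\int\psi_j^*(x)\Big(\frac{p^2}{2m_j}-\mu\Big)\psi_j(x)\,dx
+\frac12\iint\frac{:\!\rho(x)\rho(y)\!:}{|x-y|}\,dx\,dy .
\end{equation}
Here $x\in\R^d$ with $d\in\{2,3\}$, $p=-i\nabla$, the fermionic fields $\psi_e,\psi_h$ have $q\geq1$ spin components, and $\rho=\psi_e^*\psi_e-\psi_h^*\psi_h$. We use units in which $1/(2m_e)=1+\delta$ and $1/(2m_h)=1-\delta$, with $|\delta|<1$. For $d=2$ we also allow the two species to lie in parallel planes at a distance $\ell\geq0$.

Keldysh and Kopaev \cite{KK} proposed that a dense gas of this kind forms a condensate of electron-hole pairs, the \emph{excitonic insulator}. The dilute gas was treated by Keldysh and Kozlov \cite{KKo}. Comte and Nozi\`eres \cite{CN,NC} connected the two regimes by solving the Hartree-Fock equations at intermediate densities. Their state is the standard mean-field description of exciton condensation, including in bilayers \cite{ZLHR,Lit,WXM}.

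This state is found by minimizing over \emph{translation-invariant} trial states. Whether it really minimizes the Hartree-Fock energy has, to our knowledge, remained open at every density. There are good reasons for doubt. For the electron gas in a uniform background the answer to the analogous question is negative: Overhauser \cite{Ov} showed that density waves always lower the energy of the Fermi sea. For electrons and holes, crystals and supersolids are expected in parts of the phase diagram \cite{Lit,JBD}, and crystals appear in unrestricted Hartree-Fock computations for bilayers with unequal masses \cite{NF}. Stability of homogeneous condensates against small fluctuations has been checked numerically \cite{WXM}.

The closest rigorous results concern other models. For the BCS functional, in which the direct and exchange terms are omitted, translation invariance is known for potentials with negative Fourier transform \cite{FHSS,HS}, and for a class of radial potentials near the critical temperature \cite{DGHL}. Br\"aunlich, Hainzl and Seiringer kept these two terms for integrable potentials, either assuming translation invariance \cite{BHS1} or in a low density limit \cite{BHS2}. Bach, Lieb and Solovej \cite{BLS} treated the Hubbard model. With Coulomb exchange, homogeneous minimizers have been identified for the Dirac vacuum with a cut-off and subcritical coupling \cite{HLSo,HLS}, and for the dense electron gas at temperatures above the Overhauser instability \cite{GHL}. No condensate is present in these last two cases.

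\bigskip

We first answer the question for $\delta=\ell=0$. At all temperatures $T\geq0$ and all $\mu$, the minimizers among periodic states of arbitrary period are translation-invariant and form a single orbit of $U(q)$ (Theorem~\ref{thm:sym}). Their free energy is also the thermodynamic limit of the problem in a bounded domain, where no periodicity is imposed (Theorem~\ref{thm:TL}). There is no first order transition, and at $T=0$ there is no transition of any order at positive density (Theorem~\ref{thm:cross}).

The proof uses the lower bound on the relative entropy due to Hainzl, Lewin and Seiringer \cite[Thm.~1 and its proof]{HLS}, see also \cite{FHSS}. As in \cite{BBHS,HLS,GHL}, this bound is played against the exchange term. The problem is thereby reduced to the positivity of an operator
$$L=K(p)-\frac1{2|x|},$$
where $K$ is determined by the quasi-particle energy. Kato's inequality cannot give this positivity, since $K$ may be very small near the Fermi surface. However, the gap equation says that the pair wave function is a zero mode of $L$. It is positive in momentum space, so $L\geq0$. This Perron-Frobenius argument is familiar from BCS theory \cite{HS,DGHL}. The point here is that the same operator also controls the electron-electron and hole-hole exchange terms, at every density.

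Because $L$ has a kernel, this argument leaves no room for a perturbation. To go further we prove a nonlinear rigidity estimate (Proposition~\ref{prop:rigid}), with constants independent of the period. It shows that at $T=0$ the condensate remains the exact minimizer for small $\delta$ and $\ell$ (Theorem~\ref{thm:asym}). Some restriction on the masses is necessary: for $q\geq2$ and every density, a periodic array of localized holes has lower energy once the holes are heavy enough (Theorem~\ref{thm:crit}).

All these statements concern Hartree-Fock theory. Correlation effects, such as biexcitons or the Mott transition expected for \eqref{Ham}, are not addressed.

\bigskip

Section~\ref{sec:sym} deals with the symmetric gas, and Section~\ref{sec:asym} with unequal masses and bilayers. The longer proofs are collected in Section~\ref{sec:proofs}. The appendix contains elementary bounds on the Coulomb kernel.

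\section{The symmetric electron-hole gas}\label{sec:sym}

\subsection{Periodic states and their free energy}

Integrals over momenta are taken with the measure $(2\pi)^{-d}dp$, which we omit from the notation. For functions of $p$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ with this measure. Matrices carry the Hilbert-Schmidt norm $|\cdot|$. We put $\jp=(1+p^2)^{1/2}$ and $\gD=\{f:\jp f\in L^2\}$. Multiplication by $w(x)=1/|x|$ becomes, in momentum space,
$$Wf=\hat w*f,\qquad \hat w(k)=2^{d-1}\pi|k|^{1-d}.$$
The operator $\jp^{-1}W\jp^{-1}$ is compact, and $0\leq W\leq\eta p^2+C_\eta$ for all $\eta>0$. We write
$$\mu_*=\inf\operatorname{spec}(p^2-W/2)=-\frac1{4(d-1)^2}.$$

Let $A$ be an operator commuting with the translations of a lattice of full rank, and let $\tau$ be the trace per unit volume. If $\|A\|_2^2:=\tau(A^*A)$ is finite, we expand $A=\sum_kA_k(p)e^{ik\cdot x}$ over the dual lattice. Then
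\begin{equation}\label{fourier}
\|A\|_2^2=\sum_k\|A_k\|^2,\qquad (A^*)_k(p)=A_{-k}(p-k)^* .
\end{equation}
For a scalar Fourier multiplier $f$ we have $(fA)_k=f(p)A_k$ and $(Af)_k=f(p-k)A_k$. The exchange energy per unit volume, with $\mathcal C$ a unit cell, is
$$X(A)=\frac1{|\mathcal C|}\int_{\mathcal C}dy\int_{\R^d}dx\,\frac{|A(x,y)|^2}{|x-y|}=\sum_k\langle A_k,WA_k\rangle .$$

A Hartree-Fock state of the two bands is an operator on $L^2(\R^d,\C^q\oplus\C^q)$ of the form
$$P=\begin{pmatrix}\gamma_e&\alpha\\ \alpha^*&1-\gamma_h\end{pmatrix},\qquad 0\leq P\leq1 .$$
The vacuum is $P_{\rm vac}=\diag(0,1)$. We set
$$R=P-P_{\rm vac},\qquad B=P-P^2,\qquad \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Multiplying out gives
\begin{equation}\label{B}
0\leq B=\diag(\gamma_e,\gamma_h)-R^2 .
\end{equation}
Let $\cK$ be the set of states that are periodic for \emph{some} lattice, have $\tau[\jp^2(\gamma_e+\gamma_h)]<\infty$, and are neutral: $\tau(\gamma_e)=\tau(\gamma_h)=:n(P)$. By \eqref{B}, $\|\jp R\|_2<\infty$ on $\cK$. For $\delta=\ell=0$ the free energy per unit volume is
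\begin{equation}\label{F}
\boxed{\ \cF(P)=\tau\big[(p^2-\mu)(\gamma_e+\gamma_h)\big]+\cD(P)-\tfrac12X(R)-T\,\tau\big(s(P)\big).\ }
\end{equation}
Here $s(t)=-t\ln t-(1-t)\ln(1-t)$. The direct term is
$$\cD(P)=\frac12\sum_{k\neq0}\hat w(k)|\rho_{e,k}-\rho_{h,k}|^2,$$
where $\sum_k\rho_{j,k}e^{ik\cdot x}$ is the density of $\gamma_j$.

\begin{remark}
A general quasi-free state \cite{BLS} may also have correlations $\langle\psi_e\psi_e\rangle$, $\langle\psi_h\psi_h\rangle$ and $\langle\psi_e^*\psi_h\rangle$. By Wick's rule each adds a positive multiple of its exchange integral to the energy. Averaging the generalized density matrix over the gauge group of the total charge removes these correlations, leaves $P$ unchanged and does not decrease the entropy. Hence nothing is lost by considering only \eqref{F}.
\end{remark}

Define $\Phi$ on $[0,1/4]$ by $\Phi(t-t^2)=s(t)$, so that $s(P)=\Phi(B)$. We have
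\begin{equation}\label{Phi}
\Phi'\big(\tfrac14-m^2\big)=\frac1{2m}\ln\frac{1+2m}{1-2m}.
\end{equation}
The right side increases with $m\in[0,1/2)$, so $\Phi$ is increasing and strictly concave. The next lemma is the relative entropy inequality of \cite{HLS}, rewritten in a form that also applies in a bounded domain.

\begin{lemma}\label{lem:entropy}
Let $0\leq K(p)\leq C\jp^2$ and $\kappa(p)=\min_{0\leq t\leq1/4}\{K(p)t-T\Phi(t)\}$. Then, for $P\in\cK$,
\begin{equation}\label{H}
\cH(P):=\tau(KB)-T\,\tau\big(\Phi(B)\big)-2q\int\kappa\ \geq\ 0 .
\end{equation}
If instead $0\leq B=1_\Omega B1_\Omega\leq1/4$ with $\Omega$ bounded and $\Tr(\jp^2B)<\infty$, then $\Tr(KB)-T\Tr\Phi(B)\geq2q|\Omega|\int\kappa$.
\end{lemma}

\begin{proof}
In the second case let $t_j$ be the positive eigenvalues of $B$, with orthonormal eigenfunctions $u_j$. Since $\kappa\leq0$,
$$\sum_j\big\langle u_j,(t_jK-T\Phi(t_j))u_j\big\rangle\geq\sum_j\langle u_j,\kappa u_j\rangle\geq\Tr(1_\Omega\kappa1_\Omega)=2q|\Omega|\int\kappa .$$
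In the periodic case, argue in the same way in each Bloch fibre and integrate over the Brillouin zone.
\end{proof}

For $K=p^2$ and $T=1$ the function $\kappa$ is integrable. Thus the entropy is finite on $\cK$.

\subsection{Homogeneous states}

Let $\cA$ be the convex set of pairs $(g,a)$ of real radial functions of $p$ with
$$a\geq0,\qquad r:=g-g^2-a^2\geq0,\qquad\int\jp^2g<\infty .$$
Note that $g,a\in\gD$. For $U\in U(q)$, such a pair defines the state
\begin{equation}\label{PU}
P_U=\begin{pmatrix}g(p)&a(p)U\\a(p)U^*&1-g(p)\end{pmatrix}.
\end{equation}
Its free energy is $q\,\cT(g,a)$, where
$$\cT(g,a)=2\int(p^2-\mu)g-\langle g,Wg\rangle-\langle a,Wa\rangle-2T\int\Phi(r).$$
At $T=0$ this is the variational problem of \cite{CN}. We put $F(T,\mu)=q\inf_\cA\cT$.

\begin{prop}[{\bf The homogeneous problem}]\label{prop:hom}
For all $T\geq0$ and $\mu\in\R$, $\cT$ has a minimizer on $\cA$. For any minimizer $(g,a)$, define
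\begin{equation}\label{K}
\xi=p^2-\mu-Wg,\quad\Delta=Wa,\quad E=\sqrt{\xi^2+\Delta^2},\quad K=\frac E{\tanh(E/2T)},
\end{equation}
with $K=E$ if $T=0$. Then $K-p^2$ is bounded and, almost everywhere,
\begin{equation}\label{EL}
K(1-2g)=\xi,\qquad2Ka=\Delta,\qquad Kr-T\Phi(r)=\kappa .
\end{equation}
The form $L=K-W/2$ is non-negative on $\gD$. Its kernel contains $a$, and is either trivial or spanned by a strictly positive function.
\end{prop}

The proof is in Section~\ref{sec:hom}.

\subsection{Absence of translation symmetry breaking}

Fix a minimizer $(g,a)$. Let $P^\circ$ be the state \eqref{PU} with $U=1$, let $R^\circ=g\sigma+a\sigma_1$, and put $\cL(A)=\sum_k\langle A_k,LA_k\rangle$.

\begin{thm}[{\bf Minimizers of the symmetric gas}]\label{thm:sym}
Let $d\in\{2,3\}$, $q\geq1$, $T\geq0$ and $\mu\in\R$. The minimizer $(g,a)$ of $\cT$ is unique. For every $P\in\cK$,
\begin{equation}\label{identity}
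\cF(P)=F(T,\mu)+\cD(P)+\cH(P)+\cL(P-P^\circ),
\end{equation}
and the last three terms are non-negative. The minimizers of $\cF$ on $\cK$ are exactly the states $P_U$, $U\in U(q)$.
\end{thm}

\begin{proof}
Let $Q=P-P^\circ=R-R^\circ$. By \eqref{EL}, $2Lg=K-p^2+\mu$ and $La=0$. Hence $2LR^\circ=(K-p^2+\mu)\sigma$, and expanding the square gives
$$\cL(Q)=\tau(RKR)-\tfrac12X(R)-\tau\big[(K-p^2+\mu)(\gamma_e+\gamma_h)\big]+\cL(R^\circ).$$
By \eqref{B}, $\tau(KB)=\tau[K(\gamma_e+\gamma_h)]-\tau(RKR)$. Adding the two equations,
\begin{equation}\label{square}
\tau(KB)+\cL(Q)=\tau\big[(p^2-\mu)(\gamma_e+\gamma_h)\big]-\tfrac12X(R)+\cL(R^\circ).
\end{equation}
This is \eqref{identity}, with the constant $2q\int\kappa-\cL(R^\circ)$. Since $\cH(P^\circ)=0$ by \eqref{EL}, the constant equals $\cF(P^\circ)=F(T,\mu)$. The signs follow from Lemma~\ref{lem:entropy} and Proposition~\ref{prop:hom}. In particular all $P_U$ are minimizers.

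Conversely, a minimizer has $\cH(P)=\cL(Q)=0$. If $\ker L$ is trivial, then $P=P^\circ$. Otherwise let $\phi>0$ span $\ker L$, so that $a=c\phi$ with $c\geq0$ and $Q_k=\phi M_k$ with constant matrices $M_k$. As $Q=Q^*$, \eqref{fourier} gives
$$\phi(p)M_k=\phi(p-k)M_{-k}^*.$$
Taking $L^2$ norms shows $|M_k|=|M_{-k}|$. Thus $M_k\neq0$ implies $\phi=\phi(\cdot-k)$, which is impossible for $k\neq0$. Therefore $P$ is a Fourier multiplier, of the form
$$P-\tfrac12=(g-\tfrac12)\sigma+\phi N$$
with a constant Hermitian matrix $N$.

Where $K>0$, the minimum defining $\kappa$ is attained only at $t=r(p)$. So $\cH(P)=0$ forces $B(p)=r(p)$ there, that is,
$$(g-\tfrac12)\{\sigma,N\}+\phi\,(N^2-c^2)=0 .$$
Let $|p|\to\infty$ along a sequence on which $g$ and $\phi$ tend to zero. We find $\{\sigma,N\}=0$, and then $N^2=c^2$. Hence $N$ is off-diagonal with upper right block $cU$ for a unitary $U$, and $P=P_U$. Applied to a second minimizer of $\cT$, this also proves the uniqueness of $(g,a)$.
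\end{proof}

\begin{remark}
For $T>0$, $\cH(P)$ is $T$ times the relative entropy of $P$ with respect to $P^\circ$, minus $\tau(QKQ)$. This is how \eqref{H} appears in \cite{HLS,FHSS}.
\end{remark}

Periodicity is only a convenient way of describing infinite systems. Let $\Omega$ be a non-empty bounded open set, and consider all states, neutral or not, with $R=1_\Omega R1_\Omega$ and $\Tr[\jp^2(\gamma_e+\gamma_h)]<\infty$. Let $F_\Omega$ be the infimum over these states of
$$\Tr\big[(p^2-\mu)(\gamma_e+\gamma_h)\big]+\tfrac12D(\rho,\rho)-\frac12\iint\frac{|R(x,y)|^2}{|x-y|}\,dx\,dy-T\Tr s(P),$$
where $\rho=\rho_e-\rho_h$ and $D(f_1,f_2)=\iint\overline{f_1(x)}f_2(y)|x-y|^{-1}dx\,dy$.

\begin{thm}[{\bf Thermodynamic limit}]\label{thm:TL}
For all $T\geq0$, $\mu\in\R$ and $\Omega$ as above,
$$F_\Omega\geq|\Omega|\,F(T,\mu),\qquad\lim_{\lambda\to\infty}\frac{F_{\lambda\Omega}}{|\lambda\Omega|}=F(T,\mu).$$
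\end{thm}

\begin{proof}
Put $R_y(p)=\int R(y+x,y)e^{-ip\cdot x}dx$, which vanishes for $y\notin\Omega$. The computation leading to \eqref{square} remains valid with $\Tr$ in place of $\tau$, with $|\Omega|\cL(R^\circ)$ in place of $\cL(R^\circ)$, and with
$$\int_\Omega\big\langle R_y-R^\circ,L(R_y-R^\circ)\big\rangle\,dy\geq0$$
in place of $\cL(Q)$. The second part of Lemma~\ref{lem:entropy} gives the lower bound.

For the upper bound take $\chi_0\in C_c^\infty(\Omega)$ with $0\leq\chi_0\leq1$, and put $\chi=\chi_0(\cdot/\lambda)$. The state
$$P=\chi P^\circ\chi+\sqrt{1-\chi^2}\,P_{\rm vac}\sqrt{1-\chi^2}$$
has $R=\chi R^\circ\chi$ and $\rho=0$. Up to $o(\lambda^d)$, its one-body and exchange energies are those of $P^\circ$ per unit volume, multiplied by $\lambda^d\int\chi_0^2\,dx$ and $\lambda^d\int\chi_0^4\,dx$ respectively. Since $s$ is operator concave, Jensen's operator inequality gives $s(P)\geq\chi s(P^\circ)\chi$. Let $\lambda\to\infty$, and then $\chi_0\uparrow1_\Omega$.
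\end{proof}

We now describe the phase diagram. Let $n(T,\mu)=q\int g$ be the density of pairs.

\begin{thm}[{\bf The crossover}]\label{thm:cross}\leavevmode
\begin{enumerate}
\item[(i)] $F$ is $C^1$ on $(0,\infty)\times\R$. For each $T\geq0$, the function $n=-\frac12\partial_\mu F$ is continuous in $\mu$ and takes every positive value. Hence the minimizers at any prescribed positive density are also the states \eqref{PU}.
\item[(ii)] Let $T=0$. For $\mu\leq\mu_*$ the minimizer is the vacuum. For $\mu>\mu_*$ we have $a>0$ and $\inf E>0$. On $(\mu_*,\infty)$, $n$ is real analytic and $\partial_\mu n>0$.
\item[(iii)] For fixed $\mu>\mu_*$, $a>0$ if $T$ is small and $a=0$ if $T$ is large.
\end{enumerate}
\end{thm}

By (ii), the ground state energy is an analytic function of the density on all of $(0,\infty)$. The proof is in Section~\ref{sec:cross}.

\section{Unequal masses and bilayers}\label{sec:asym}

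\subsection{Persistence of the condensate}

In this section $T=0$, and $\ell>0$ is allowed only for $d=2$. The attraction between the layers is $w_\ell(x)=(x^2+\ell^2)^{-1/2}$, with $\hat w_\ell=e^{-\ell|k|}\hat w$. We define $W_\ell$ and $X_\ell$ accordingly. The energy on $\cK$ is
\begin{multline}\label{Fdl}
\cF_{\delta,\ell}(P)=\tau\big[(p^2-\mu)(\gamma_e+\gamma_h)\big]+\delta\,\tau\big[p^2(\gamma_e-\gamma_h)\big]+2\pi\ell\,n(P)^2\\
+\cD_\ell(P)-\tfrac12X(\gamma_e)-\tfrac12X(\gamma_h)-X_\ell(\alpha),
\end{multline}
where
$$\cD_\ell(P)=\sum_{k\neq0}\Big(\tfrac12\hat w(k)\big(|\rho_{e,k}|^2+|\rho_{h,k}|^2\big)-\hat w_\ell(k)\operatorname{Re}\overline{\rho_{e,k}}\rho_{h,k}\Big)\geq0 .$$
The term $2\pi\ell n^2$ is the capacitor energy of the two layers. On the states \eqref{PU} the energy does not depend on $\delta$. It equals $q\cT_\ell$, with
$$\cT_\ell(g,a)=\cT(g,a)+\langle a,(W-W_\ell)a\rangle+2\pi\ell q\Big(\int g\Big)^2 .$$

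\begin{thm}[{\bf Minimizers of the asymmetric gas}]\label{thm:asym}
For every $\mu>\mu_*$ there are $\eps,c>0$ such that the following holds for $|\delta|\leq\eps$ and $0\leq\ell\leq\eps$. The functional $\cT_\ell$ has a unique minimizer $(g,a)$, and $a>0$. The minimizers of $\cF_{\delta,\ell}$ on $\cK$ are exactly the corresponding states $P_U$. For all $P\in\cK$,
\begin{equation}\label{stability}
\cF_{\delta,\ell}(P)-\cF_{\delta,\ell}(P_U)\geq c\Big(\big\|[p,P]\big\|_2^2+\sum_{j=e,h}\big\|\jp(\gamma_j-g)\big\|_2^2\Big).
\end{equation}
\end{thm}

\begin{remark}
The constants do not depend on the period of $P$. They do depend on $\mu$, and we have not computed them. For $q=2$ and low density, the numerical results of \cite{WXM} indicate that a spin-polarized condensate has lower energy than \eqref{PU} once $\ell$ exceeds about a quarter of the exciton Bohr radius. A restriction on $\ell$ is therefore to be expected.
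\end{remark}

\subsection{The critical mass ratio}

\begin{thm}[{\bf Critical mass ratio}]\label{thm:crit}
Let $q\geq2$, $\ell=0$ and $\mu>\mu_*$. There is $\delta_c\in(0,1)$ such that the states $P_U$ are the only minimizers of $\cF_{\delta,0}$ for $|\delta|<\delta_c$, and are not minimizers for $\delta_c<|\delta|<1$.
\end{thm}

Thus the critical ratio $(1+\delta_c)/(1-\delta_c)$ is larger than one and finite at every density. We do not identify the minimizers beyond it. Theorems~\ref{thm:asym} and~\ref{thm:crit} are proved in Sections~\ref{sec:rigid} and~\ref{sec:crit}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:hom}}\label{sec:hom}

For later use we allow $\ell\geq0$ in the first three steps. For $\cT_\ell$ the definitions are
\begin{equation}\label{xil}
\xi=p^2-\mu+2\pi\ell n^\circ-Wg,\quad n^\circ=q\int g,\quad\Delta=W_\ell a,\quad L=K-\tfrac12W_\ell .
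\end{equation}

\emph{Existence.} On $\cA$ we have $g^2+a^2\leq g\leq1$, hence $\int g\leq C(\int p^2g)^{d/(d+2)}$. Also,
$$2T\Phi(r)\leq2Ts(g)\leq\tfrac12p^2g+2T\ln(1+e^{-p^2/4T}).$$
Together with $W\leq\eta p^2+C_\eta$, these bounds give
\begin{equation}\label{coercive}
\cT_\ell(g,a)\geq\int p^2g-C(1+T)^{1+d/2},
\end{equation}
locally uniformly in $\mu$. A minimizing sequence therefore has a subsequence converging weakly in $\gD$, with limit in $\cA$. The exchange terms converge by compactness, and $\int g$ converges because $\int p^2g$ is bounded. For every $\eta>0$, the function $\eta p^2g-\Phi(r)$ is convex in $(g,a)$ and bounded below by an integrable function of $p$. Its integral is thus weakly lower semi-continuous, and the limit is a minimizer.

\emph{The equations.} By Lemma~\ref{lem:W} in the appendix, $Wg$ and $\Delta$ are bounded and continuous. As $E\leq K\leq E+2T$, the function $K-p^2$ is bounded. Differentiating the quadratic terms along segments in $\cA$, and using the concavity of the entropy, we see that $(g,a)$ minimizes
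$$(g',a')\mapsto\int\big(\xi g'-\Delta a'-T\Phi(r')\big).$$
Hence it minimizes the integrand for almost every $p$. For $T>0$ the minimum over the disc $r'\geq0$ is attained in the interior, where
$$\xi=T\Phi'(r)(1-2g),\qquad\Delta=2T\Phi'(r)a .$$
This point has $a\geq0$ because $\Delta\geq0$. By \eqref{Phi}, $T\Phi'(r)=K$, and \eqref{EL} follows. For $T=0$ we get $(g-\frac12,a)=(-\xi,\Delta)/2E$ and $r=0$ where $E>0$, while \eqref{EL} is trivial where $E=0$.

\emph{Positivity when $a\neq0$.} In this case $\Delta>0$ everywhere, so $a>0$. The Schur test gives
$$\langle f,W_\ell f\rangle\leq\int|f|^2\,\frac{W_\ell a}a=2\langle f,Kf\rangle .$$

\emph{Positivity when $a=0$ and $\ell=0$.} Let $f\geq0$ be radial and bounded, with compact support. For small $\eta>0$ define an element of $\cA$ by
$$g'-\tfrac12=(g-\tfrac12)\sqrt{1-4\eta^2f^2},\qquad a'=\eta f .$$
Then $r'=r(1-4\eta^2f^2)$. Since $W\geq0$,
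\begin{align*}
0&\leq\cT(g',a')-\cT(g,0)\\
&\leq2\int\xi(g'-g)-2T\int\big(\Phi(r')-\Phi(r)\big)-\eta^2\langle f,Wf\rangle\\
&=\eta^2\int\big(2K(1-4r)+8Kr\big)f^2-\eta^2\langle f,Wf\rangle+o(\eta^2).
\end{align*}
Here we used that $r$ is locally bounded away from zero if $T>0$, and that $Kr=0$ if $T=0$. So $\langle f,Lf\rangle\geq0$, and by density this holds for all radial $f\geq0$ in $\gD$. A general $f$ can be replaced by $(\int_{O(d)}|f(Op)|^2dO)^{1/2}$. This preserves $\langle f,Kf\rangle$ and, by the Cauchy-Schwarz inequality, does not decrease $\langle f,Wf\rangle$. Hence $L\geq0$.

\emph{The kernel.} If $f$ is real and changes sign, then $\langle|f|,L|f|\rangle<\langle f,Lf\rangle$, because $\hat w>0$. So a non-zero real element of $\ker L$ has a sign, and it does not vanish since $2K|f|=W|f|>0$. Two such functions cannot be orthogonal.\qed

\subsection{Proof of Theorem \ref{thm:cross}}\label{sec:cross}

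\begin{lemma}\label{lem:cont}
Let $(T_j,\mu_j,\ell_j)\to(T,\mu,0)$, and let $(g_j,a_j)$ be corresponding minimizers. They converge weakly in $\gD$ to the minimizer $(g,a)$ of $\cT$, and $\int g_j\to\int g$. The functions $Wg_j$ and $\Delta_j$ are uniformly bounded and converge locally uniformly to $Wg$ and $\Delta$. If $T>0$, then $\int\Phi(r_j)\to\int\Phi(r)$.
\end{lemma}

\begin{proof}
The minima are at most zero, so $\int p^2g_j$ is bounded by \eqref{coercive}. On sets where $\int p^2g$ is bounded the functionals converge uniformly, by Lemma~\ref{lem:W}(iv). Thus $(g_j,a_j)$ is a minimizing sequence for $\cT$. The existence proof and the uniqueness in Theorem~\ref{thm:sym} give the first assertion. By Lemma~\ref{lem:W}(i) and (iv), the potentials are bounded, equicontinuous and pointwise convergent.

Finally, $\int p^2g$ and $-\int\Phi(r)$ are both lower semi-continuous along the sequence; for the second, let $\eta\to0$ in the existence proof. The combination $\int p^2g_j-T\int\Phi(r_j)$ converges to its value at $(g,a)$. If $T>0$, each term must therefore converge.
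\end{proof}

\emph{Proof of (i).} The function $F$ is concave, being an infimum of affine functions. It has the supergradient $(-2q\int\Phi(r),-2n)$. Lemma~\ref{lem:cont} gives the continuity of this supergradient, and hence the asserted differentiability. Since $F\leq0$, we have $n\to0$ as $\mu\to-\infty$. A trial state of density $n'$ gives $F\leq C_{n'}-2\mu n'$, so $n\to\infty$ as $\mu\to\infty$. Among states of density $n(T,\mu)$, the canonical free energy differs from $\cF$ by a constant. This proves (i).

\emph{Condensation at $T=0$.} If $\mu\leq\mu_*$, then $g\geq g^2+a^2$ and $p^2-\mu\geq W/2$ imply $\cT\geq0$. The minimizer is then the vacuum.

Let $\mu>\mu_*$, and suppose that $a=0$, so that $K=|\xi|$. If $\xi\geq0$ everywhere, then $L\leq p^2-\mu-W/2$, contradicting $L\geq0$. Otherwise the radial function $\xi$ vanishes on a sphere of radius $k_F>0$. By Lemma~\ref{lem:W}(i), $|\xi|\leq Ct\ln(1/t)$ at a small distance $t$ from this sphere. Hence
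$$f_\eta=\frac{1_{|p|<2k_F}}{|\xi|+\eta}\qquad\text{satisfies}\qquad\int f_\eta\to\infty\quad\text{as }\eta\to0 .$$
But $\langle f_\eta,Lf_\eta\rangle\leq\int f_\eta-c(\int f_\eta)^2$, which again contradicts $L\geq0$. Thus $a>0$, $\Delta>0$ and $\inf E>0$.

The next lemma is needed both for analyticity and in Section~\ref{sec:rigid}. We write $b=g-\frac12$.

\begin{lemma}\label{lem:zero}
Let $T=0$ and $\mu_0>\mu_*$. There are $c,C>0$ such that, for $(\mu,\ell)$ near $(\mu_0,0)$, every minimizer of $\cT_\ell$ has the following properties. We have $a>0$, $a\geq c$ on the unit ball, $a^2+b^2=\frac14$, and $\|\jp a\|\leq C$. Moreover,
\begin{gather}
c\jp^2\leq K\leq C\jp^2,\qquad\jp^2g+a+|\nabla a|+|\nabla g|\leq C\jp^{-2},\label{reg}\\
\langle f,Lf\rangle\geq c\min_{M\in\C}\|\jp(f-Ma)\|^2\qquad(f\in\gD),\label{gap}\\
\|a\|^2-\langle a,a(\cdot-k)\rangle\geq c\min(1,k^2)\qquad(k\in\R^d),\label{shift}\\
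\|Mab+M'a^2\|^2\geq c\big(|M|^2+|M'|^2\big)\qquad(M,M'\in\C).\label{indep}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to obtain uniform constants along the tail of any sequence $(\mu_j,\ell_j)\to(\mu_0,0)$. By Lemma~\ref{lem:cont}, $\|\jp a\|$ and $K-p^2$ are uniformly bounded, and $\Delta$ is uniformly positive on each fixed ball. This gives the bounds on $K=E$ and on $a=\Delta/2K$. For large $p$ we have $g=\Delta^2/(2K(K+\xi))$, which gives the bound on $g$.

By Lemma~\ref{lem:W}(i), $(b,a)=(-\xi,\Delta)/2K$ is uniformly H\"older continuous with exponent $1/2$. Part (ii) of that lemma then gives $|\nabla\Delta|\leq C$ and $|\nabla\xi|\leq C\jp$. Differentiating $a=\Delta/2K$, and using $\nabla g=(\xi\Delta\nabla\Delta-\Delta^2\nabla\xi)/2K^3$, we obtain \eqref{reg}.

The compact operators $\frac12K^{-1/2}W_\ell K^{-1/2}$ have largest eigenvalue $1$, with eigenfunction $K^{1/2}a$. They converge in norm, by Lemma~\ref{lem:W}(iv) and the uniform convergence of $\jp^2/K$. In the limit this eigenvalue is simple. So the second eigenvalues stay away from $1$, which proves \eqref{gap}.

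The left side of \eqref{shift} equals $\int|\check a(x)|^2(1-\cos k\cdot x)\,dx$, where $\check a$ is the inverse Fourier transform. We have $\|\check a\|_{L^2}\geq c$ and $\|x\check a\|_{L^2}+\|\check a\|_{L^4}\leq C$. So a fixed ball carries half of the mass of $|\check a|^2$. The subset of this ball where $1-\cos k\cdot x<\eta^2\min(1,k^2)$ has measure $O(\eta)$, uniformly in $k$, and carries mass $O(\eta^{1/2})$. Choosing $\eta$ small proves \eqref{shift}.

The functions $ab$ and $a^2$ are linearly independent, because $a>0$, and $a\to0$, $b\to-\frac12$ at infinity. They converge in $L^2$ along the sequence by dominated convergence. This gives \eqref{indep}.
\end{proof}

\emph{Analyticity.} Let $T=\ell=0$ and $\mu>\mu_*$. Let $Y$ be the space of bounded continuous maps $\R^d\to\R^2$. For $V=(\Sigma,\Delta)\in Y$ near $(Wg,Wa)$, define $m(\mu,V)=(g,a)$ by
$$(g-\tfrac12,a)=\frac{(-\xi,\Delta)}{2\sqrt{\xi^2+\Delta^2}},\qquad\xi=p^2-\mu-\Sigma .$$
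Since $K\geq c\jp^2$, the formulas in the last proof show that $(\jp^4g,\jp^2a)\in Y$ depends analytically on $(\mu,V)$. The minimizer solves $V=Wm(\mu,V)$.

The derivative of $m$ with respect to $V$ is $\Pi/2K$, where $\Pi(p)$ is the projection in $\R^2$ onto the line orthogonal to $(b(p),a(p))$. By Lemma~\ref{lem:W}(i), (iii) and the Arzel\`a-Ascoli theorem, $W\Pi/2K$ is compact on $Y$. Note also that
\begin{equation}\label{tangent}
0\neq\dot m=\Pi\dot m\in\gD\quad\Longrightarrow\quad\langle\dot m,L\dot m\rangle>0 .
\end{equation}
Indeed, otherwise $\dot m=(c_1a,c_2a)$ with $c_1ab+c_2a^2=0$, contrary to \eqref{indep}.

Suppose that $\dot V=W\dot m$, where $\dot m=\Pi\dot V/2K$ and $\dot V\in Y$. Lemma~\ref{lem:W}(iii) gives $|\dot m|\leq C\jp^{-11/4}$, so $\dot m\in\gD$. Pairing $2K\dot m=\Pi W\dot m$ with $\dot m$ gives $\langle\dot m,L\dot m\rangle=0$. Hence $\dot m=0$ and $\dot V=0$. Therefore $1-W\Pi/2K$ is invertible, and the implicit function theorem yields a locally unique analytic branch of solutions. The minimizers lie on this branch, since their potentials depend continuously on $\mu$ in $Y$, by Lemmas~\ref{lem:cont}, \ref{lem:zero} and \ref{lem:W}(iii). So $n$ is analytic.

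The derivative $\dot m=(\dot g,\dot a)$ along the branch solves $2K\dot m=\Pi(W\dot m+(1,0))$. As $|\Pi(1,0)|=2a$, it is non-zero and lies in $\gD$. Pairing with $\dot m$ and using \eqref{tangent}, we find $\int\dot g=2\langle\dot m,L\dot m\rangle>0$. This completes (ii).

\emph{Proof of (iii).} For small $T$ use (ii) and Lemma~\ref{lem:cont}. For $T\geq1$, \eqref{coercive} and $0\leq g\leq1$ give $Wg\leq C(\int g)^{1/d}\leq C\sqrt T$. Hence
$$K\geq\max(2T,\xi)\geq T+\tfrac12\big(p^2-\mu-C\sqrt T\big).$$
For large $T$ this makes $L$ strictly positive, so $a=0$.\qed

\subsection{Proof of Theorem \ref{thm:asym}}\label{sec:rigid}

Fix $\mu>\mu_*$, take $\ell$ so small that Lemma~\ref{lem:zero} applies, and let $(g,a)$ minimize $\cT_\ell$. With the notation \eqref{xil}, put
$$Q=P-P^\circ,\qquad\zeta_j=\gamma_j-g,\qquad\cN=\tau(KB)+\cL(Q).$$
Both terms of $\cN$ are non-negative. We repeat the computation \eqref{square}, using $K-W/2$ on the diagonal blocks and $L$ on the off-diagonal ones. The relevant equations are now
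$$(2K-W)g=K-p^2+\mu-2\pi\ell n^\circ,\qquad La=0 .$$
Writing $K-W/2=L-(W-W_\ell)/2$ and expanding $n(P)^2$ around $n^\circ$, we get
\begin{multline}\label{identity2}
\cF_{\delta,\ell}(P)-\cF_{\delta,\ell}(P^\circ)=\cN+\cD_\ell(P)+2\pi\ell\big(n(P)-n^\circ\big)^2\\
-\frac12\sum_{j=e,h}(X-X_\ell)(\zeta_j)+\delta\,\tau\big[p^2(\zeta_e-\zeta_h)\big].
\end{multline}
The form $\cL$ alone does not control the second line, since it vanishes on $Q=a\sigma$ and on $Q=a$. We must use the constraint $0\leq P\leq1$ a second time.

\begin{prop}[{\bf Rigidity}]\label{prop:rigid}
There is a constant $C$, independent of small $\ell$, of $P\in\cK$ and of its period, such that
\begin{align}
\sum_kk^2\|Q_k\|^2+\|\jp\zeta_e\|_2^2+\|\jp\zeta_h\|_2^2&\leq C\cN,\label{rig1}\\
\big|\tau[p^2(\zeta_e-\zeta_h)]\big|&\leq C\cN.\label{rig2}
\end{align}
\end{prop}

Assume this for the moment. By Lemma~\ref{lem:W}(iv), the right side of \eqref{identity2} is at least $(1-C\ell^{1/3}-C|\delta|)\cN$, and hence at least $\cN/2$ if $\eps$ is small. Since $\|[p,P]\|_2^2=\sum_kk^2\|Q_k\|^2$, this proves \eqref{stability}. A minimizer has $\tau(KB)=\cL(Q)=0$. By \eqref{gap} and the last two paragraphs of the proof of Theorem~\ref{thm:sym}, it is one of the $P_U$, and $(g,a)$ is unique. Theorem~\ref{thm:asym} follows.

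\begin{proof}[Proof of Proposition \ref{prop:rigid}]
We write $A\approx A'$ if $\|A-A'\|_2^2\leq C\cN$. This relation is preserved under multiplication by uniformly bounded operators. By \eqref{reg},
\begin{equation}\label{Bsmall}
\|B\|_2^2\leq\tau(\jp^2B)\leq C\cN .
\end{equation}

\emph{Step 1: Slow variation.} By \eqref{gap}, applied to each matrix entry,
$$Q_k=aM_k+Z_k',\qquad\sum_k\|\jp Z_k'\|^2\leq C\cN,$$
with constant matrices $M_k$. Since $Q=Q^*$, \eqref{fourier} gives
$$\|aM_k-a(\cdot-k)M_{-k}^*\|\leq\|Z_k'\|+\|Z_{-k}'\|.$$
The square of the left side is at least
$$\big(\|a\|^2-\langle a,a(\cdot-k)\rangle\big)\big(|M_k|^2+|M_{-k}|^2\big).$$
Hence, by \eqref{shift},
\begin{equation}\label{Mk}
\sum_k\min(1,k^2)\big(|M_k|^2+\|\jp Q_k\|^2\big)\leq C\cN .
\end{equation}
For $|k|\geq1$ we use $|k|\leq|p|+|p-k|$, which gives $|k|\|Q_k\|\leq\|\jp Q_k\|+\|\jp Q_{-k}\|$. Thus $\sum_kk^2\|Q_k\|^2\leq C\cN$. In particular $[f,P]\approx0$ for every scalar multiplier $f$ with bounded Lipschitz constant.

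\emph{Step 2: A bounded order parameter.} We split $Q$ into a multiple of the pair wave function and a remainder, as is done for the pairing matrix in \cite{FHSS}. Choose a real $\varphi\in C_c^\infty$ supported in the unit ball, and normalize it by $\int a\varphi^2=1$. Let $\varphi_y(p)=e^{-ip\cdot y}\varphi(p)$, and define the Hermitian matrix $\Psi(y)=\langle\varphi_y,Q\varphi_y\rangle$. It is uniformly bounded because $-1\leq Q\leq1$. Its Fourier coefficients
$$\Psi_k=\int\varphi(p)\varphi(p-k)Q_k(p)$$
vanish for $|k|>2$. They satisfy
$$|\Psi_k|\leq C\|Q_k\|,\qquad|\Psi_k-M_k|\leq C\big(\min(1,|k|)|M_k|+\|Z_k'\|\big).$$
By Step 1 we therefore have $Q=a(p)\Psi(x)+Z$, where $Z$ is uniformly bounded in operator norm and
\begin{equation}\label{Z}
\sum_k\Big(\|\jp Z_k\|^2+k^2\|Z_k\|^2+k^2|\Psi_k|^2\Big)\leq C\cN .
\end{equation}

\emph{Step 3: The diagonal blocks.} Let $N=\Psi+\sigma_1$. Then $P-\frac12\approx b\sigma+aN$. By \eqref{reg} and \eqref{Z}, $[a,N]\approx0$ and $[b,N]\approx0$. We square and use $(P-\frac12)^2=\frac14-B\approx a^2+b^2$. The result is
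$$ab\,\{\sigma,N\}+a^2(N^2-1)\approx0 .$$
Applying \eqref{indep} to each Fourier coefficient gives $\sum_k|\{\sigma,N_k\}|^2\leq C\cN$. Since
$$2\diag(\zeta_e,\zeta_h)=\{\sigma,Q\}=a\{\sigma,N\}+\{\sigma,Z\},$$
the proof of \eqref{rig1} is complete.

\emph{Step 4: Two trace identities.} The left side of \eqref{rig2} is linear in $Q$. We use \eqref{B} to express it through quadratic quantities. In block form, \eqref{B} reads
\begin{gather}
\gamma_e-\gamma_e^2=\alpha\alpha^*+B_{ee},\qquad\gamma_h-\gamma_h^2=\alpha^*\alpha+B_{hh},\label{diag}\\
\zeta_e\alpha-\alpha\zeta_h=[\alpha,g]-B_{eh}.\label{off}
\end{gather}
Let $\chi\in C_c^\infty$ be radial, and equal to one on a ball outside of which $g\leq1/4$. Define
$$G_1=p^2\Big(\chi(1-2g)+\frac{1-\chi}{1-2g}\Big),\qquad G_2=4p^2\chi .$$
Then $|G_1|\leq C\jp^2$ and $|\nabla G_1|\leq C\jp$. As $(1-2g)^2+4a^2=1$, we have
\begin{equation}\label{split}
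p^2=(1-2g)G_1+a^2G_2 .
\end{equation}
We write $d_kf=f-f(\cdot-k)$.

Subtract the two equations in \eqref{diag}, multiply by $G_1$ and take the trace. By \eqref{rig1} and \eqref{Bsmall}, the terms $\tau(\zeta_jG_1\zeta_j)$ and $\tau(G_1B_{jj})$ are $O(\cN)$. What remains is
\begin{equation}\label{tr1}
\tau\big[(1-2g)G_1(\zeta_e-\zeta_h)\big]=\sum_k\int(d_kG_1)|\alpha_k|^2+O(\cN).
\end{equation}

Next multiply \eqref{off} on the left by $\alpha^*G_2$ and take the trace. The left side becomes
$$\tau(\alpha\alpha^*G_2\zeta_e)-\tau(\alpha^*G_2\alpha\zeta_h).$$
By \eqref{diag} and \eqref{rig1}, $\alpha\alpha^*\approx a^2\approx\alpha^*\alpha$. By Step 1, $[G_2,\alpha]\approx0$, so also $\alpha^*G_2\alpha\approx a^2G_2$. On the right side, $|\tau(\alpha^*G_2B_{eh})|\leq C\tau(B)$ because $B\geq0$. The Cauchy-Schwarz inequality and $\zeta_j\approx0$ now give
\begin{equation}\label{tr2}
\tau\big[a^2G_2(\zeta_e-\zeta_h)\big]=-\sum_k\int G_2(d_kg)|\alpha_k|^2+O(\cN).
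\end{equation}
Adding \eqref{tr1} and \eqref{tr2} and using \eqref{split}, we obtain
\begin{equation}\label{J}
\tau\big[p^2(\zeta_e-\zeta_h)\big]=\sum_{k\neq0}\int J_k|\alpha_k|^2+O(\cN),\qquad J_k=d_kG_1-G_2\,d_kg .
\end{equation}

\emph{Step 5: Conclusion.} We have $|J_k|\leq C|k|(\jp+|k|)$. For $k\neq0$ write $\alpha_k=a\beta_k+z_k$, where $\beta_k$ and $z_k$ are the upper right blocks of $\Psi_k$ and $Z_k$. Replacing $|\alpha_k|^2$ by $a^2|\beta_k|^2$ in \eqref{J} produces an error of at most
$$C\sum_k\big(\|\jp z_k\|+|k|\|z_k\|\big)\,|k|\big(|\beta_k|+\|z_k\|\big)\leq C\cN,$$
by \eqref{Z}. For even functions $f_1,f_2$, the substitution $p\mapsto k-p$ gives
$$\int f_1\,d_kf_2=\frac12\int(d_kf_1)(d_kf_2).$$
We apply this to the pairs $(a^2,G_1)$ and $(a^2G_2,g)$. For $|k|\leq2$ it yields
$$\Big|\int a^2J_k\Big|\leq Ck^2\big(\|\jp a\|\|\nabla a\|+1\big)\leq Ck^2 .$$
Since $\beta_k=0$ for $|k|>2$, the remaining sum is bounded by $C\sum_kk^2|\beta_k|^2\leq C\cN$. This proves \eqref{rig2}.
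\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Write $F=F(0,\mu)$, so that $\cF_{\delta,0}(P_U)=F$ for all $\delta$. The functional is affine in $\delta$, and the map $(\gamma_e,\gamma_h,\alpha)\mapsto(\gamma_h,\gamma_e,\alpha^*)$ preserves $\cK$ and reverses the sign of $\delta$. Hence the set of $\delta\in(-1,1)$ for which $\cF_{\delta,0}\geq F$ on $\cK$ is a symmetric interval. Its right endpoint $\delta_c$ is positive by Theorem~\ref{thm:asym}.

For $|\delta|<\delta_c$ we can write $\cF_{\delta,0}=(1-\theta)\cF+\theta\cF_{\delta',0}$, with $0\leq\theta<1$ and $|\delta'|<\delta_c$. Every minimizer of $\cF_{\delta,0}$ then minimizes $\cF$, and so is one of the $P_U$. It remains to find a state of energy below $F$ for some $\delta<1$.

Expanding around $P^\circ$ gives
\begin{equation}\label{expand}
\cF_{\delta,0}(P^\circ+Q)-F=\tau(H_\delta Q)+\cD(P^\circ+Q)-\tfrac12X(Q),
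\end{equation}
where $H_\delta=\delta p^2+\xi\sigma-\Delta\sigma_1$. For each spin direction, $H_\delta(p)$ has the eigenvalues $\delta p^2\pm K$, with eigenvectors
$$e_+=(\sqrt{1-g},-\sqrt g),\qquad e_-=(\sqrt g,\sqrt{1-g}).$$
The state $P^\circ$ is the projection onto $e_-$.

Let $u,v\in H^1(\R^d,\C^2)$ be normalized, with $\hat u(p)$ parallel to $e_-(p)$ and $\hat v(p)$ parallel to $e_+(p)$. Let $Q$ be the sum of $|v\rangle\langle v|-|u\rangle\langle u|$ in the first spin component and of its translate by $z\in\R^d$ in the second. There is no exchange between different spins. So the right side of \eqref{expand}, with ordinary traces and integrals, equals
\begin{equation}\label{two}
2\cE_\delta(u,v)+D\big(\rho,\rho(\cdot-z)\big),\qquad\rho=|v|^2-|u|^2,
\end{equation}
where
$$\cE_\delta(u,v)=\langle v,H_\delta v\rangle-\langle u,H_\delta u\rangle-D(|u|^2,|v|^2)+D(v^*u,v^*u).$$

\emph{Step 1: One localized hole costs no energy at $\delta=1$.} Let $\nu=\int g$, and let $\varphi\in C_c^\infty$ have $\|\varphi\|=1$. We take
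$$\hat v=\nu^{-1/2}\sqrt g\,e_+=\nu^{-1/2}(a,-g),\qquad\hat u_\eta(p)=\eta^{d/2}\varphi(\eta p)e_-(p).$$
By \eqref{EL}, $(K+\xi)g=2Ka^2=a\Delta$. Integrating this identity gives
$$\langle v,H_1v\rangle=\mu+\int\frac{|v(x)|^2}{|x|}\,dx .$$
At infinity, $e_-\to(0,1)$ and $K-p^2\to-\mu$. Hence, as $\eta\to0$, the probability densities $|u_\eta|^2$ converge weakly to the point mass at the origin, and $\langle u_\eta,H_1u_\eta\rangle\to\mu$. The function $w*|v|^2$ is bounded and continuous, so $D(|u_\eta|^2,|v|^2)\to\int|v|^2/|x|\,dx$.

The Hardy-Littlewood-Sobolev and H\"older inequalities give, for $t=2d/(d-1)$ and every $\lambda>0$,
$$D(v^*u_\eta,v^*u_\eta)^{1/2}\leq C\|v\|_{L^t(|x|<\lambda)}+C\|v\|_{L^t}\|u_\eta\|_{L^2(|x|>\lambda)}.$$
As $v\in H^1\subset L^t$, the left side tends to zero. Thus $\cE_1(u_\eta,v)\to0$.

\emph{Step 2: Two such holes attract at some distance.} Let $I_\eta(z)$ be the second term of \eqref{two} for $u=u_\eta$. Its Fourier transform is $\hat w|\hat\rho|^2$. By dominated convergence, $I_\eta$ converges as a tempered distribution to $I$, where
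$$\hat I=\hat w\,\big|1-\widehat{|v|^2}\big|^2 .$$
The probability density $|v|^2$ is even, and it has a finite second moment by \eqref{reg}. So $\hat I$ is bounded and continuous, with $\hat I(0)=0$. If $I$ were non-negative, testing against wider and wider Gaussians would show that it is a measure of total mass zero. But $\hat I\neq0$, by the Riemann-Lebesgue lemma. Hence $I$ is negative on some non-negative test function, and
$$\limsup_{\eta\to0}\ \inf_zI_\eta(z)<0 .$$

We can thus fix $\eta$ and $z$ such that \eqref{two} is negative at $\delta=1$. By continuity in $H^1$, it stays negative when $\hat v$ is multiplied by a sufficiently wide smooth cut-off and normalized again. It then also stays negative for some $\delta<1$.

\emph{Step 3: Periodization.} Now $\hat u$ and $\hat v$ are continuous with compact support. Let $Q_\Lambda$ be the sum of the translates of $Q$ by $\Lambda\mathbb Z^d$. The periodization of $|u\rangle\langle u|$ has its range in that of $P^\circ$, and its norm is
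$$\sup_p\ \Lambda^{-d}\sum_{k\in(2\pi/\Lambda)\mathbb Z^d}|\hat u(p+k)|^2 .$$
This tends to $1$ as $\Lambda\to\infty$. The same holds for $v$, with $1-P^\circ$ in place of $P^\circ$. Therefore $P^\circ+\theta_\Lambda Q_\Lambda\in\cK$ for suitable $\theta_\Lambda\to1$.

Insert this state in \eqref{expand} and multiply by $\Lambda^d$. The linear term is $\theta_\Lambda\Tr(H_\delta Q)$. Up to the factor $\theta_\Lambda^2$, the direct and exchange terms are Riemann sums in $k$ for the corresponding terms of \eqref{two}. Their integrands have compact support and are continuous, apart from the integrable factor $\hat w(k)$ in the direct term, where $k=0$ is omitted. So the expression converges to \eqref{two}, and is negative for large $\Lambda$. Hence $\delta_c<1$.\qed

\appendix
\section{Appendix: Bounds on the Coulomb Kernel}

Let $\|f\|_*=\|f\|_{L^\infty}+\|f\|_{L^{7/4}}$. By H\"older's inequality, $\gD\subset L^{7/4}$.

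\begin{lemma}\label{lem:W}
The following hold with constants independent of $\ell\geq0$.
\begin{enumerate}
\item[(i)] $|W_\ell f|\leq C\|f\|_*$, and for $|h|\leq1/2$,
$$|W_\ell f(p+h)-W_\ell f(p)|\leq C\|f\|_*\,|h|\ln(1/|h|).$$
\item[(ii)] $|\nabla W_\ell f|\leq C\big(\|f\|_*+\|f\|_{C^{0,1/2}}\big)$.
\item[(iii)] If $|f|\leq\jp^{-2}$, then $\|f\|_*\leq C$ and $|Wf|\leq C\jp^{-3/4}$.
\item[(iv)] For $d=2$, $0\leq W-W_\ell\leq C\ell^{1/3}\jp^2$. Also, $\hat w_\ell\to\hat w$ in $L^1+L^{7/3}$ as $\ell\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hat w_\ell(k)\leq C|k|^{1-d}$ and $|\nabla\hat w_\ell(k)|\leq C|k|^{-d}$. Both majorants lie in $L^{7/3}(|k|>1)$. For (i), split the convolution into the regions $|k|<2|h|$, $2|h|<|k|<1$ and $|k|>1$. Their contributions to the difference are at most $C\|f\|_*$ times $|h|$, $|h|\ln(1/|h|)$ and $|h|$, respectively.

Since $\hat w_\ell$ is radial, its distributional gradient is the principal value of its pointwise gradient. Thus
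$$\nabla W_\ell f(p)=\int_{|k|<1}\nabla\hat w_\ell(k)\big(f(p-k)-f(p)\big)+\int_{|k|>1}\nabla\hat w_\ell(k)f(p-k),$$
which gives (ii). Part (iii) follows from (i) and the identity $|\cdot|^{1-d}*|\cdot|^{-7/4}=C|\cdot|^{-3/4}$.

For (iv), scaling gives $\|w-w_\ell\|_{L^{3/2}(\R^2)}=C\ell^{1/3}$, and we use $H^1(\R^2)\subset L^6(\R^2)$. The last assertion follows by dominated convergence.
\end{proof}

\end{document}
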